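# Keep a row if it fits twice: a short proof of optimal and algorithmic norm regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an $n\times n$ random matrix with i.i.d. entries of mean $0$ and variance $1$. Jain, Sah and Sawhney proved that, with probability $1-2e^{-c\varepsilon n}$, a deterministic polynomial-time algorithm finds an $\varepsilon n\times\varepsilon n$ submatrix whose replacement by zeros leaves a matrix of norm $O(\sqrt{n/\varepsilon})$. They proved the same for symmetric matrices. We give a short, self-contained proof of these results, with small explicit constants and without assuming identical distributions. The algorithm makes one greedy pass through the rows and one through the columns. Its analysis is a single supermartingale.

## 1. Introduction

We write $\|\cdot\|$ for the operator norm, $I$ for the identity matrix and $\preceq$ for the positive semidefinite order. For index sets $R$ and $C$, the matrix $A_{R\times C}$ agrees with $A$ on $R\times C$ and is zero elsewhere. Thus $A-A_{R\times C}$ is $A$ with the submatrix $R\times C$ zeroed out.

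**Theorem.** *Let $\varepsilon\in(0,1/2]$. Let $A$ be a real $n\times n$ random matrix whose entries have mean $0$ and variance at most $1$. Assume that either*

*(a) all entries of $A$ are independent, or*

*(b) $A$ is symmetric and its entries on and above the diagonal are independent.*

*There is a deterministic polynomial-time algorithm, taking only $A$ and $\varepsilon$ as input, which with probability at least $1-2e^{-\varepsilon n/20}$ finds sets $R,C\subseteq[n]$ of size $\lfloor\varepsilon n\rfloor$ such that*

$$
\|A-A_{R\times C}\|\le
\begin{cases}
4\sqrt{n/\varepsilon}&\text{in case (a)},\\
8\sqrt{n/\varepsilon}&\text{in case (b)}.
\end{cases}
$$

*In case (b), $R=C$.*

This contains all three main results of Jain, Sah and Sawhney [5, Theorems 1.2–1.4]. The order $\sqrt{n/\varepsilon}$ is optimal [8, Remark 1.2].

### Previous results

Rebrova and Vershynin [8] posed the problem. For i.i.d. entries they proved that a suitable submatrix exists, with the bound $O(\log(1/\varepsilon)\sqrt{n/\varepsilon})$. Rebrova [7] gave an algorithm for symmetrically distributed entries. It loses a factor $\sqrt{\log\log n\cdot\log(1/\varepsilon)}$ and has polynomially small failure probability.

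Jain, Sah and Sawhney [5] proved the Theorem for identically distributed entries, with unspecified constants. They split the entries into four ranges of magnitude. The smallest entries are handled by damping weights built from empirical quantiles, a comparison of the $2\to\infty$ and $\infty\to2$ norms, Grothendieck–Pietsch factorization, and Tropp's algorithm for that factorization. Each of the other three ranges has its own argument.

A result from robust statistics, not used in [5], offers a shorter route. Charikar, Steinhardt and Valiant [2, Proposition B.1] considered $m$ i.i.d. centered vectors $x_i\in\mathbb R^d$ with covariance at most $I$. They showed that, with probability at least $1-e^{-\varepsilon^2m/16}$, some set $J$ of at least $(1-\varepsilon)m$ indices satisfies

$$
\Big\|\frac1{|J|}\sum_{i\in J}x_ix_i^T\Big\|\le\frac4\varepsilon\Big(1+\frac d{(1-\varepsilon)m}\Big).
$$

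Applied to the rows and columns of an i.i.d. matrix, this already gives the optimal norm bound, with a weaker probability. Their proof can also be adapted to give the full theorem of [5]. We therefore compare our proof with this route as well.

The proof in [2] scans the vectors in order, using the barrier lemma of Batson, Spielman and Srivastava [1, Lemma 3.3]. That lemma controls the potential $\Phi^u(S)=\operatorname{tr}(uI-S)^{-1}$ when $xx^T$ is added to $S$ and $u$ is raised to $u'$. It does so through the quantity

$$
\frac{x^T(u'I-S)^{-2}x}{\Phi^u(S)-\Phi^{u'}(S)}+x^T(u'I-S)^{-1}x .
$$

The argument requires the Sherman–Morrison formula, a check that no eigenvalue crosses the barrier, and a lower bound on the denominator. One then bounds each rejection probability, compares with independent Bernoulli variables, and applies a Chernoff bound.

### What is new

Our contribution is the selection rule in Section 2 and its analysis. The rule keeps a row if two copies of it would fit under a linearly rising ceiling. The analysis shows that

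$$
\frac{2^{\,\text{number of rows discarded}}}{\det\big(\text{ceiling}\cdot I-\sum_{\text{kept}}x_ix_i^T\big)}
$$

is a supermartingale.

There is no splitting by magnitude, symmetrization or factorization theorem, as there is in [5]. There is no barrier lemma, potential bound to maintain or separate concentration step, as there is in [2]. The proof uses the eigenvalues of a rank-one matrix, two scalar inequalities and one application of Markov's inequality.

Several ideas are borrowed. The rising ceiling is from [1]. Srivastava and Vershynin [10] applied it to random vectors, and [2] combined it with discarding vectors one at a time. Determinants under rank-one updates appear in [1, 6], and in a recent proof of spectral sparsification by Reis and Rothvoss [9]. The passage from rows and columns to a submatrix is from [8, Lemma 8.7], and the splitting into triangles is used in [5]. No result of these papers is assumed below.

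## 2. Selecting rows

Fix $L>0$. Let $B$ be an $m\times d$ matrix with rows $x_1,\dots,x_m$, regarded as column vectors in $\mathbb R^d$.

> **Selection rule.** Start with $S_0=0$ and $D_0=\varnothing$. For $i=1,\dots,m$, test whether
> $$\|S_{i-1}+2x_ix_i^T\|\le L+2i .$$
> If so, *keep* row $i$: set $S_i=S_{i-1}+x_ix_i^T$ and $D_i=D_{i-1}$.
>
> If not, *discard* row $i$: set $S_i=S_{i-1}$ and $D_i=D_{i-1}\cup\{i\}$.
>
> Return the set $D(B)=D_m$ of discarded rows.

By construction $\|S_m\|\le L+2m$. Hence, for every set $R$ with $D(B)\subseteq R\subseteq[m]$,

$$
\|B_{R^c\times[d]}\|^2=\Big\|\sum_{i\notin R}x_ix_i^T\Big\|\le\|S_m\|\le L+2m. \tag{1}
$$

It remains to show that few rows are discarded.

**Lemma.** *If $x_1,\dots,x_m$ are independent and $\mathbb E\,x_ix_i^T\preceq I$ for all $i$, then*

$$
\mathbb E\,2^{|D(B)|}\le\Big(1+\frac{2m}L\Big)^d .
$$

*Proof.* Put

$$
N_i=(L+2i)I-S_i,\qquad Z_i=\frac{2^{|D_i|}}{\det N_i}.
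$$

We show by induction that $N_i$ is positive definite and that $\mathbb EZ_i\le\mathbb EZ_{i-1}$. We have $N_0=LI\succ0$. Suppose that $N_{i-1}\succ0$, and write

$$
M=N_{i-1}+2I=(L+2i)I-S_{i-1},\qquad q=x_i^TM^{-1}x_i\ge 0 .
$$

The vector $y=M^{-1/2}x_i$ has squared length $q$. So, for real $t$, the matrix

$$
M^{-1/2}(M-t\,x_ix_i^T)M^{-1/2}=I-t\,yy^T
$$

has eigenvalues $1-tq,1,\dots,1$. The test in the selection rule says that $M-2x_ix_i^T\succeq0$. Taking $t=2$, we see that it is equivalent to $q\le1/2$.

- If $q\le1/2$, the row is kept and $N_i=M-x_ix_i^T$. Taking $t=1$ gives $N_i\succ0$ and $\det N_i=(1-q)\det M$.
- If $q>1/2$, the row is discarded, so $N_i=M\succ0$ and $|D_i|=|D_{i-1}|+1$.

Thus $Z_i$ equals $2^{|D_{i-1}|}/\det M$ times a factor, which is $1/(1-q)$ in the first case and $2$ in the second. In both cases the factor is at most $1+2q$. In the first case this is because $(1-q)(1+2q)=1+q(1-2q)\ge1$. Therefore

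$$
Z_i\le(1+2q)\,\frac{2^{|D_{i-1}|}}{\det M}. \tag{2}
$$

Now condition on $x_1,\dots,x_{i-1}$, which determine $D_{i-1}$, $N_{i-1}$ and $M$. The conditional mean of $q$ is

$$
\operatorname{tr}\big(M^{-1}\,\mathbb E\,x_ix_i^T\big)\le\operatorname{tr}M^{-1}\le\operatorname{tr}N_{i-1}^{-1}.
$$

For $a_j\ge0$ we have $1+\sum_j a_j\le\prod_j(1+a_j)$. Applying this to the eigenvalues of $2N_{i-1}^{-1}$ gives

$$
\mathbb E[\,1+2q\mid x_1,\dots,x_{i-1}]
\le1+2\operatorname{tr}N_{i-1}^{-1}
\le\det\big(I+2N_{i-1}^{-1}\big)
=\frac{\det M}{\det N_{i-1}}. \tag{3}
$$

By (2) and (3), $\mathbb E[Z_i\mid x_1,\dots,x_{i-1}]\le Z_{i-1}$. This completes the induction, and $\mathbb EZ_m\le Z_0=L^{-d}$.

Finally, $0\prec N_m\preceq(L+2m)I$, so $2^{|D_m|}\le(L+2m)^dZ_m$. Taking expectations proves the Lemma. $\square$

## 3. Proof of the Theorem

Use the selection rule with $m=d=n$ and $L=7n/\varepsilon$. Since $\varepsilon\le1/2$, we have $L+2n\le8n/\varepsilon$. So (1) gives, for every $n\times n$ matrix $B$,

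$$
\|B_{R^c\times[n]}\|^2\le 8n/\varepsilon\qquad\text{whenever }R\supseteq D(B). \tag{4}
$$

Suppose that $B$ has independent entries of mean $0$ and variance at most $1$. Its rows $x_i$ are independent, and each $\mathbb E\,x_ix_i^T$ is diagonal with entries at most $1$. The Lemma and Markov's inequality give

$$
\mathbb P\big(|D(B)|>\varepsilon n/2\big)
\le2^{-\varepsilon n/2}\Big(1+\frac{2\varepsilon}7\Big)^n
\le e^{-\left(\frac{\ln2}2-\frac27\right)\varepsilon n}
\le e^{-\varepsilon n/20}. \tag{5}
$$

For any sets $R,C$ we have $A-A_{R\times C}=A_{R^c\times[n]}+A_{R\times C^c}$. The two summands occupy disjoint rows, and the second is obtained from $A_{[n]\times C^c}$ by zeroing out rows. Hence

$$
\|A-A_{R\times C}\|^2\le\|A_{R^c\times[n]}\|^2+\|A_{[n]\times C^c}\|^2. \tag{6}
$$

**Case (a).** Compute $D(A)$ and $D(A^T)$. By (5), with probability at least $1-2e^{-\varepsilon n/20}$, both have at most $\varepsilon n/2$ elements. Enlarge them to sets $R\supseteq D(A)$ and $C\supseteq D(A^T)$ of size $\lfloor\varepsilon n\rfloor$. By (4), applied to $A$ and $A^T$, each term on the right of (6) is at most $8n/\varepsilon$. Thus $\|A-A_{R\times C}\|^2\le16n/\varepsilon$.

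**Case (b).** Write $A=U+V$, where $U$ holds the entries on and above the diagonal and $V$ holds those below it. Each of $U$ and $V$, taken by itself, has independent entries of mean $0$ and variance at most $1$. By (5) and a union bound, $|D(U)\cup D(V)|\le\varepsilon n$ with probability at least $1-2e^{-\varepsilon n/20}$. Enlarge this union to a set $R$ of size $\lfloor\varepsilon n\rfloor$, and put $C=R$. By the symmetry of $A$ and by (4),

$$
\|A_{[n]\times R^c}\|=\|A_{R^c\times[n]}\|
\le\|U_{R^c\times[n]}\|+\|V_{R^c\times[n]}\|\le2\sqrt{8n/\varepsilon}.
$$

Now (6) gives $\|A-A_{R\times R}\|^2\le64n/\varepsilon$.

**Running time.** In either case the algorithm runs the selection rule twice, making $2n$ tests. As shown in the proof of the Lemma, each test asks whether $x_i^TM^{-1}x_i\le1/2$, where $M=(L+2i)I-S_{i-1}$ is positive definite. This requires solving one linear system, so Gaussian elimination gives $O(n^4)$ arithmetic operations in total.

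For rational $A$ and $\varepsilon$, the bit complexity is also polynomial. Each entry of $S_{i-1}$ is a sum of at most $n$ products of two entries of $A$, so each linear system has polynomial bit length and can be solved exactly in polynomial time. $\square$

## 4. Remarks

**Speed.** With fast matrix multiplication [3], a positive definite matrix can be inverted in $O(n^{2.38})$ arithmetic operations. The algorithm then uses $O(n^{3.38})$ operations, which is within the $\widetilde O(n^{7/2})$ bound stated in [5].

**Certification.** The norm bounds (4) and (6) hold for every matrix. Randomness is used only to bound the number of discarded rows. The algorithm can therefore certify its own success by counting them.

**Rectangular matrices.** Take $L=4d/\varepsilon$ in the Lemma. By Markov's inequality, more than $\varepsilon m$ vectors are discarded with probability at most $2^{-\varepsilon m}e^{\varepsilon m/2}\le e^{-\varepsilon m/6}$. The kept vectors satisfy

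$$
\Big\|\sum_{i\text{ kept}}x_ix_i^T\Big\|\le2m+\frac{4d}\varepsilon .
$$

For comparison, [2, Proposition B.1] gives a bound of order $(m+d)/\varepsilon$. For isotropic vectors, [4, Section 2.1] gives a bound of order $m+(d\log d)/\varepsilon$.
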